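\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale=0.78]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\skp}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title{Unimodal bright solitons in focusing DNLS equations\\
\emph{A short proof via direct minimization}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of Herrmann's theorem that focusing discrete nonlinear
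Schr\"odinger equations have on-site and inter-site homoclinic standing waves with prescribed
power and even, unimodal profile. We minimize the Hamiltonian over such profiles directly on the
infinite lattice and observe that the truncated residual of the wave equation is an admissible
variation, so that it must vanish. No periodic approximation, gradient flow or rearrangement is
needed. The proof also gives strict unimodality and an explicit threshold for the power.
\end{abstract}

\noindent Keywords: \emph{DNLS, homoclinic standing waves, unimodal profiles, direct method}

\smallskip\noindent MSC: 37K60, 47J30, 78A40

\section{Introduction}

The discrete nonlinear Schr\"odinger equation (DNLS) describes light in waveguide arrays and
condensates in optical lattices; see \cite{Kev09} for background. In one dimension, and after a
gauge transformation, it reads
\begin{equation*}
\mathrm{i}\dot A_j+\alpha(A_{j+1}+A_{j-1})+\Psi'(|A_j|^2)A_j=0 .
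\end{equation*}
We consider the focusing case $\alpha>0$. A \emph{standing wave} is a solution
$A_j(t)=\mathrm{e}^{\mathrm{i}\sigma t}u_j$ with frequency $\sigma$ and real profile $u$, that is,
a solution of
\begin{equation}\label{eq:wave}
\sigma u_j=\alpha(u_{j+1}+u_{j-1})+\Psi'(u_j^2)u_j .
\end{equation}
It is \emph{homoclinic} if $u_j\to0$ as $|j|\to\infty$. Even profiles are centered either at a
site or between two sites. Accordingly, $j$ runs through $J=\Z$ (\emph{on-site} setting) or
$J=\Z+\tfrac12$ (\emph{inter-site} setting).

Homoclinic waves have been constructed by continuation from $\alpha=0$ \cite{MA94}, by dynamical
systems methods \cite{QX07}, and by critical point theory at fixed frequency \cite{Pan06,PR08}.
Weinstein \cite{Wei99} prescribed instead the power $\sum_ju_j^2$ and minimized the Hamiltonian.
The shape of such ground states has been studied by discrete rearrangement
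\cite{SRK23,HHH22,HJT25}, but the symmetry type of a global minimizer cannot be chosen in advance.

Herrmann \cite{Her11} obtained unimodal waves of both types, with prescribed power and for a large
class of potentials $\Psi$. He first solves an optimization problem on periodic lattices and
shows, by a perturbation argument, that a constrained gradient flow preserves unimodality. He then
proves that the optimal values converge as the period grows, derives decay estimates that are
uniform in the period, and passes to the limit. The recent extension to finite-range coupling by
Rothos \cite{Rot26} follows the same route. The purpose of this note is to prove Herrmann's
theorem without any of these steps.

\subsection{Variational setting}

On $\ell^2=\ell^2(J)$ we consider the Hamiltonian
\begin{equation*}
\calH(u)=\alpha\calD(u)-\calW(u),\qquad
\calD(u)=\sum_{j}(u_{j+1}-u_j)^2,\qquad
\calW(u)=\sum_j\Psi(u_j^2),
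\end{equation*}
and the cone of even and unimodal profiles
\begin{equation*}
\calC=\big\{u\in\ell^2\;:\;u_{-j}=u_j\ \text{ and }\ u_j\geq u_{j+1}\ \text{ for all }j\geq0\big\}.
\end{equation*}
In \cite{Her11} the functional $\calP(u)=2\alpha\norm{u}^2-\calH(u)$ is maximized over all
$u\in\calC$ with $\norm{u}^2=\varrho$. We relax the power constraint and study the problem
\begin{equation}\label{eq:problem}
\text{minimize $\calH$ on }\quad\calK_\varrho=\big\{u\in\calC\;:\;\norm{u}^2\leq\varrho\big\}.
\end{equation}
The gain is that $\calK_\varrho$ is compact under pointwise convergence, and that $\calH$ is lower
semicontinuous on it, whereas $-\calP$ is not.

\subsection{Idea of the proof and main result}

The only real difficulty is to show that a minimizer $u$ solves \eqref{eq:wave} despite the
infinitely many inequality constraints in $\calC$. Let $r$ be the residual of \eqref{eq:wave}.
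Wherever a constraint $u_j\geq u_{j+1}$ is active, the nonlinear terms in $r_j-r_{j+1}$ cancel and
leave $r_j\geq r_{j+1}$. Suitable truncations of $r$ are therefore admissible variations of $u$.
They would lower the energy unless $r=0$.

\begin{theorem}\label{thm:main}
Let $\alpha>0$, let $\Psi$ satisfy Assumption~\ref{ass} below, and set
\begin{equation}\label{eq:threshold}
\varrho_*(\alpha)=7\,\inf_{x>0}\Big(x+\sqrt{\alpha x^3/\Psi(x)}\Big)\in[0,\infty).
\end{equation}
Then, in the on-site as well as in the inter-site setting, and for every $\varrho>0$ with
$\varrho\geq\varrho_*(\alpha)$, equation \eqref{eq:wave} has a solution $(u,\sigma)$ with
$\norm{u}^2=\varrho$ and $\sigma>2\alpha$. The profile $u$ is positive, even, strictly decreasing
in $|j|$, and decays exponentially.
\end{theorem}

Some comments on the statement and on the origin of the ideas are in order.
\begin{enumerate}
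\item
Theorem~\ref{thm:main} contains \cite[Theorem~1]{Her11} and has the same hypotheses. In
particular, $\Psi$ need not be convex, and $\Psi'$ need not be Lipschitz continuous. The
supplementary claims about the threshold in \cite{Her11} can be read off from
\eqref{eq:threshold}. We have $\varrho_*(\alpha)\to0$ as $\alpha\to0$, and $\varrho_*(\alpha)=0$
whenever $\limsup_{x\to0}\Psi(x)/x^3=\infty$, for instance if $\Psi(x)\sim cx^{1+\eta}$ as
$x\to0$ with $c>0$ and $0<\eta<2$.
\item
Our waves solve the optimization problem of \cite{Her11}. Moreover, the proof applies to every
$\varrho$ for which the minimum in \eqref{eq:problem} is negative, and hence whenever the
\emph{strict maximum condition} of \cite{Her11} holds. We do not discuss the periodic waves and
the numerical scheme which that paper provides in addition.
\item
The cone, the bound \eqref{eq:pointwise}, the lower bound for $\sigma$ and the ratio estimate for
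the tail are taken from \cite{Her11}. So is the cancellation \eqref{eq:tie}, which serves there
and in \cite{Rot26} as a tangency condition of Nagumo type \cite{Nag42} for the gradient flow.
Compactness through monotonicity is classical \cite{Str77,BL83}; on lattices it is combined with
rearrangement and rescaling in \cite{HHH22,HJT25}. Wide trial profiles are used in
\cite{Wei99,Her11}, and other ways of removing a monotonicity constraint can be found in
\cite{ST11,Moa17,HM19}. Our contribution is to use the tangency condition in a single first
variation on the infinite lattice, which makes the direct method applicable to both symmetry
types at once.
\end{enumerate}

In \S\ref{sec:setting} we show that \eqref{eq:problem} has a minimizer with negative energy, and
in \S\ref{sec:waves} that each such minimizer is a wave with the stated properties. No result from
the literature is used, and all arguments cover both choices of $J$.

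\section{Setting and the energy landscape}\label{sec:setting}

The hypotheses on the potential are those of \cite{Her11}.

\begin{assumption}\label{ass}
We have $\Psi\in C^1([0,\infty))$, $\Psi(0)=\Psi'(0)=0$, and $x\Psi'(x)\geq\Psi(x)>0$ for all
$x>0$.
\end{assumption}

\subsection{Preliminaries}

Every $u\in\calC$ satisfies $u_i\geq u_j\geq0$ for $|i|\leq|j|$, where non-negativity holds
because $u_j\to0$. In both settings there are exactly $2|j|+1$ indices $i$ with $|i|\leq|j|$, so
\begin{equation}\label{eq:pointwise}
u_j^2\leq\frac{\varrho}{2|j|+1}\qquad\text{for all }u\in\calK_\varrho,\ j\in J.
\end{equation}
The functional $\calH$ is finite and Fr\'echet differentiable on $\ell^2$, with
\begin{equation}\label{eq:derivative}
\calH'(u)v=-2\skp{G(u)}{v},\qquad
G(u)_j=\alpha(u_{j+1}-2u_j+u_{j-1})+\Psi'(u_j^2)u_j .
\end{equation}
For the term $\calW$ this follows from the mean value theorem, since $|u_j|\leq\norm{u}$ and since
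$\Psi'$ is bounded and uniformly continuous on bounded intervals.

\subsection{Energy minima on bounded sets}

\begin{lemma}\label{lem:exist}
For every $\varrho>0$, the functional $\calH$ attains its minimum on $\calK_\varrho$.
\end{lemma}

\begin{proof}
By \eqref{eq:pointwise}, some minimizing sequence $u^{(n)}$ converges pointwise to a limit $u$.
Fatou's lemma gives $u\in\calK_\varrho$ and $\calD(u)\leq\liminf_n\calD(u^{(n)})$. Let
$\varepsilon>0$. By \eqref{eq:pointwise} and $\Psi(x)=o(x)$ as $x\to0$, there is a $k$ such that
\begin{equation*}
0\leq\sum_{|j|>k}\Psi(v_j^2)\leq\varepsilon\sum_{|j|>k}v_j^2\leq\varepsilon\varrho
\qquad\text{for all }v\in\calK_\varrho .
\end{equation*}
Hence $\calW(u^{(n)})\to\calW(u)$, and $\calH(u)\leq\liminf_n\calH(u^{(n)})$.
\end{proof}

\begin{lemma}\label{lem:negative}
If $\varrho>0$ and $\varrho\geq\varrho_*(\alpha)$, then this minimum is negative.
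\end{lemma}

\begin{proof}
Since $\varrho>\tfrac67\varrho_*(\alpha)$, there is an $x>0$ with $6x(1+s)\leq\varrho$, where
$s=\sqrt{\alpha x/\Psi(x)}$. Let $k\geq0$ be the smallest index in $J$ such that $n=2k+1$ exceeds
$2s$; then $n\leq2s+2$. Let $v\in\calC$ be the trapezoid that equals $\sqrt{x}$ on the $n$ sites
$|j|\leq k$ and falls to zero in $n$ equal steps on either side. Then
\begin{equation*}
\norm{v}^2\leq3nx\leq\varrho,\qquad
\calH(v)\leq\frac{2\alpha x}{n}-n\Psi(x)=\frac{\Psi(x)}{n}\,(2s^2-n^2)<0 .\qedhere
\end{equation*}
\end{proof}

\section{Minimizers are standing waves}\label{sec:waves}

Throughout this section, $u$ is a minimizer of $\calH$ on $\calK_\varrho$ with $\calH(u)<0$. We
define the frequency and the residual by
\begin{equation*}
\sigma=2\alpha+\frac{\skp{G(u)}{u}}{\varrho},\qquad r=G(u)-(\sigma-2\alpha)u .
\end{equation*}
Thus $r$ is even and is given by
\begin{equation*}
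r_j=\alpha(u_{j+1}+u_{j-1})+\big(\Psi'(u_j^2)-\sigma\big)u_j .
\end{equation*}

\subsection{Power, frequency and wave equation}

\begin{lemma}\label{lem:power}
We have $\sigma>2\alpha$ and $\norm{u}^2=\varrho$.
\end{lemma}

\begin{proof}
Summation by parts and Assumption~\ref{ass} give
\begin{equation*}
\skp{G(u)}{u}=\sum_j\Psi'(u_j^2)u_j^2-\alpha\calD(u)\geq-\calH(u)>0 ,
\end{equation*}
so $\sigma>2\alpha$. By \eqref{eq:derivative}, the same inequality shows that
$\calH(\lambda u)<\calH(u)$ for $\lambda$ slightly larger than $1$. These profiles $\lambda u$ lie
in $\calC$ but cannot lie in $\calK_\varrho$, whence $\norm{u}^2=\varrho$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:equation}
We have $r=0$, that is, $(u,\sigma)$ solves \eqref{eq:wave}.
\end{lemma}

\begin{proof}
For $j\geq0$, the formula for $r$ and $u\in\calC$ yield
\begin{align}
u_j=u_{j+1}\quad&\Longrightarrow\quad r_j-r_{j+1}=\alpha(u_{j-1}-u_{j+2})\geq0,\label{eq:tie}\\
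u_j=0\quad&\Longrightarrow\quad r_j=\alpha(u_{j-1}+u_{j+1})\geq0,\label{eq:zero}
\end{align}
where we used $|j-1|\leq j+2$. Pick an index $k\geq0$ with $u_k>u_{k+1}$ or $u_k=0$. There are
arbitrarily large such $k$, because $u_j\to0$. Set $\varphi_j=r_j$ for $|j|\leq k$ and
$\varphi_j=0$ otherwise.

We claim that $u+t\varphi\in\calC$ for all small $t>0$. This profile is even, and only the
finitely many constraints $u_j\geq u_{j+1}$ with $0\leq j\leq k$ are affected. The strict ones
persist for small $t$. If $u_j=u_{j+1}$, then $\varphi_j\geq\varphi_{j+1}$. For $j<k$ this is
\eqref{eq:tie}, and for $j=k$ it is \eqref{eq:zero}, since then $u_k=0$. The claim follows.

Consequently $w(t)=\sqrt{\varrho}\,(u+t\varphi)/\norm{u+t\varphi}$ lies in $\calK_\varrho$ for
small $t\geq0$. We have $w(0)=u$ and $w'(0)=\varphi-\varrho^{-1}\skp{u}{\varphi}u$, so minimality
and \eqref{eq:derivative} give
\begin{equation*}
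0\geq\skp{G(u)}{w'(0)}=\skp{G(u)}{\varphi}-(\sigma-2\alpha)\skp{u}{\varphi}
=\skp{r}{\varphi}=\sum_{|j|\leq k}r_j^2 .
\end{equation*}
As $k$ can be arbitrarily large, $r=0$.
\end{proof}

\subsection{Shape of the profile}

\begin{lemma}\label{lem:shape}
The profile $u$ is positive, strictly decreasing in $|j|$, and exponentially decaying.
\end{lemma}

\begin{proof}
If $u_j=0$, then \eqref{eq:wave} gives $u_{j\pm1}=0$ and hence $u=0$, which is excluded. If
$u_j=u_{j+1}$ for some $j\geq0$, then \eqref{eq:tie} and $r=0$ give $u_{j-1}=u_{j+2}$. Since
$u_{j-1}\geq u_{j+1}\geq u_{j+2}$, we get $u_{j+1}=u_{j+2}$. By induction $u$ is a positive
constant from $j$ on, contradicting $u\in\ell^2$. Finally, for large $j$ we have
$\Psi'(u_j^2)\leq\tfrac12\sigma-\alpha$, so \eqref{eq:wave} and $u_{j+1}\leq u_j$ imply
\begin{equation*}
\alpha u_{j-1}\geq\big(\sigma-\alpha-\Psi'(u_j^2)\big)u_j\geq\tfrac12\sigma u_j .
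\end{equation*}
Thus $u_j\leq(2\alpha/\sigma)\,u_{j-1}$ for large $j$, and $2\alpha/\sigma<1$.
\end{proof}

Lemmas~\ref{lem:exist} and~\ref{lem:negative} provide a minimizer with negative energy, and
Lemmas~\ref{lem:power}--\ref{lem:shape} show that it has all the properties asserted in
Theorem~\ref{thm:main}. The proof is complete.

\begin{remark}
Up to the numerical factor, \eqref{eq:threshold} is the exact threshold for negative energy.
Indeed, let $v\in\calK_\varrho$ satisfy $\calH(v)<0$ and put $x=\max_jv_j^2\leq\varrho$. The
Cauchy--Schwarz inequality gives $2x=\sum_j|v_{j+1}^2-v_j^2|\leq2\sqrt{\varrho\,\calD(v)}$, and
$\Psi(y)/y$ is non-decreasing by Assumption~\ref{ass}. Hence
$\alpha x^2/\varrho\leq\alpha\calD(v)<\calW(v)\leq\varrho\,\Psi(x)/x$. It follows that
$2\varrho>x+\sqrt{\alpha x^3/\Psi(x)}$, and so $\varrho>\varrho_*(\alpha)/14$.
\end{remark}

\end{document}
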